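\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\CI}{\mathrm{CI}}
\title{Adaptive inference for subsidiary performance metrics\\ under a sharp margin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A policy chosen to maximize one metric also affects others. For inference about such a subsidiary metric, Li, Nassif and Luedtke gave an efficient interval that needs margin conditions and conservative intervals that do not. They asked whether one procedure can be efficient under margin conditions and valid without them. We construct such a procedure. Its coverage is uniform over distributions and needs no margin condition, no unique optimal policy, and no bound on the complexity of the policy class. For mean outcomes and a VC class containing an unrestricted optimal policy, we bound its width by an explicit function of the joint law of the two conditional treatment effects. A matching lower bound holds for every such law. We also find a necessary and sufficient condition on this law for a uniformly valid interval to match the oracle that knows the optimal policy. Our interval matches the oracle whenever the condition holds.
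\end{abstract}

\section{Introduction}

\subsection{Literature Review}

A policy assigns an action, such as a treatment, to each individual on the basis of their features. Methods for learning a policy with a high mean outcome are well developed \cite{qian,kitagawa,athey}. So is inference about the best attainable mean, including when several policies attain it \cite{luedtke16,ponomarev,whitehouse}. That problem is helped by the flatness of the value at its maximizer, which allows a learned policy to have regret $o_p(n^{-1/2})$ \cite{luedtke20}.

A subsidiary metric, such as a rate of side effects, need not be flat at the policy that is optimal for the primary metric. For a related value functional with a smooth treatment effect, Chen, Chen and Gao \cite{chen} obtain normal limits at rates slower than $n^{-1/2}$. The work closest to ours is that of Li, Nassif and Luedtke \cite{li}, who give two kinds of intervals. Their Wald-type interval is efficient under two margin conditions, with exponents $\zeta>2$ and $\gamma>1/\zeta$, provided the primary treatment effect is estimated quickly in supremum norm. It undercovers in their simulations when the margin conditions fail. Their two-stage intervals have pointwise asymptotic coverage without margin conditions, for policy classes with a bounded uniform entropy integral. A width of order $n^{-1/2}$ is established only when the subsidiary effect is bounded by a multiple of the primary one, and the leading constant is not the efficient one. They pose the problem of finding a procedure that has the optimal leading constant under margin conditions and remains valid without them.

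We solve this problem for such policy classes and determine which margin conditions allow a solution. Theorem~\ref{thm:coverage} gives uniform coverage for an arbitrary class. Theorem~\ref{thm:main} bounds the width of the same interval and shows that it matches the oracle under a new margin condition. Theorem~\ref{thm:lower} shows that neither the bound nor the condition can be improved. In terms of the exponents of \cite{li}, the threshold for efficiency is $\gamma(\zeta-1)>2$. By Theorem~\ref{thm:estimator}, it stays the same if uniform coverage is not required.

Several of our tools come from earlier work. Comparing each candidate with a benchmark on held-out data is the basis of the confidence sets in \cite{robins,takatsu,kim}, and those of \cite{takatsu} adapt in rate to a margin exponent. The observation that only the two extreme optimal policies need to be covered is used in the second stage of \cite{li}. Error spending comes from sequential testing \cite{lan}. What we add to these is a stopping rule under which the data and the error probability spent on selecting a policy both become negligible. Our analysis of the width uses localization \cite{massart,gine}. Classification rates free of logarithms under polynomial margin conditions were obtained in \cite{hanneke}, whereas we need a bound for an arbitrary margin distribution. Our lower bounds use a random path in a tree, as in \cite{arias}, and a sparse sequence of scales, as in \cite{antos}.

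\subsection{Notation and objectives}

We observe $n$ independent copies of $O=(X,A,Y)\sim P$, where $X$ is a feature, $A\in\{0,1\}$ an action, $Y$ an outcome, and $P$ belongs to a model $\M$. We write $Pf=\int f\,dP$ and let $P_n$ be the empirical distribution. Let $\Pi$ be a class of maps from features to $\{0,1\}$. Each $\pi\in\Pi$ has a primary metric $\omega_\pi=\Omega_\pi(P)$ and a subsidiary metric $\psi_\pi=\Psi_\pi(P)$. We assume that the set $\Pi^*$ of maximizers of $\omega_\pi$ over $\Pi$ is nonempty, and put
\[
\psi^\ell=\inf_{\pi\in\Pi^*}\psi_\pi,\qquad \psi^u=\sup_{\pi\in\Pi^*}\psi_\pi,\qquad
\Delta(\pi)=\max_{\pi'\in\Pi}\omega_{\pi'}-\omega_\pi,\qquad d(\pi,\pi')=P|\pi-\pi'|.
\]
Function classes are taken to be pointwise measurable, and data-dependent suprema and selections to be measurable.

Fix $\alpha\in(0,1/2)$. We call a sequence of intervals $I_n$ \emph{honest} over $\M$ if
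\[
\liminf_{n\to\infty}\ \inf_{P\in\M}\ \Pr\{[\psi^\ell,\psi^u]\subseteq I_n\}\ge1-\alpha .
\]
Suppose that the optimal policy $\pi^*$ is unique up to null sets. Let $D$ be the canonical gradient at $P$ of the fixed-policy parameter $\Psi_{\pi^*}$, and let $\sigma^2=PD^2$. We call $I_n$ \emph{oracle-equivalent} at $P$ if its endpoints are
\[
\psi_{\pi^*}+P_nD\pm z_{1-\alpha/2}\,\sigma n^{-1/2}+o_p(n^{-1/2}),
\]
where $z_t$ is the standard normal $t$-quantile. These are the endpoints of the efficient Wald interval that one would use if $\pi^*$ were known. Our objective is an honest interval that is oracle-equivalent under the weakest possible margin condition and has the shortest possible order of width otherwise.

Section~\ref{sec:method} presents the interval and its coverage. Section~\ref{sec:width} studies its width, first for covariate-adjusted means and then for general metrics. Section~\ref{sec:lower} gives the lower bounds. Proofs are in the appendix.

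\section{Honest inference without a margin assumption}\label{sec:method}

\subsection{Overview of the method}

The method spends growing portions of the data on learning a policy and on bounding the gap between its subsidiary metric and the target. It stops once this gap is certified to be negligible, and then evaluates the learned policy on all remaining data.

The first $n_0=o(n)$ observations are used to construct \emph{scores} $\Gamma_\pi^\star$ and $\Gamma_\pi^\dagger$. These are functions of $O$ whose means approximate $\omega_\pi$ and $\psi_\pi$. For a smooth metric, the score is a plug-in estimate plus an estimated gradient, so its sample mean is a one-step estimator. We suppose that the scores are bounded in absolute value by a known $B\ge1$.

Let $K=\lfloor\frac12\log_2n\rfloor$. Rounds are run in the order $k=K,K-1,\dots,1$, with
\[
m_k=\lfloor2^{-k-2}n\rfloor,\qquad \beta_k=2^{-k-1}\alpha,\qquad t_k=\log(6/\beta_k).
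\]
Round $k$ takes the next two samples of size $m_k$, with empirical distributions $\widetilde P_k$ and $\widehat P_k$. Let $\hat\pi_k$ maximize $\widetilde P_k\Gamma^\star_\pi$ over $\Pi$ to within $1/m_k$. The second sample retains the policies that $\hat\pi_k$ does not clearly beat:
\[
\widehat\Pi_k=\big\{\pi\in\Pi:\widehat P_k(\Gamma^\star_{\hat\pi_k}-\Gamma^\star_\pi)\le c_k(\pi)\big\},\qquad
c_k(\pi)=5B\left\{\sqrt{\frac{t_k\widehat P_k|\pi-\hat\pi_k|}{m_k}}+\frac{t_k}{m_k}\right\}.
\]
It also bounds the gap from below and above by
\[
L_k=\inf_{\pi\in\widehat\Pi_k}\big\{\widehat P_k(\Gamma^\dagger_\pi-\Gamma^\dagger_{\hat\pi_k})-c_k(\pi)\big\},\qquad
U_k=\sup_{\pi\in\widehat\Pi_k}\big\{\widehat P_k(\Gamma^\dagger_\pi-\Gamma^\dagger_{\hat\pi_k})+c_k(\pi)\big\}.
\]
Since $\hat\pi_k\in\widehat\Pi_k$, we have $L_k\le0\le U_k$. Put $W_k=U_k-L_k$. We stop after the first round in which
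\begin{equation}\label{eq:stop}
W_k\le2^{-k}n^{-1/2},
\end{equation}
or after round $1$ if this never happens. Call the final round $\hat k$ and write $\hat\pi=\hat\pi_{\hat k}$.

At this point $N\ge(1-2^{-\hat k})n-n_0$ observations are unused. Let $\hat\psi$ and $\hat\sigma^2$ be the empirical mean and variance of $\Gamma^\dagger_{\hat\pi}$ over them. With $\hat\alpha=(1-2^{-\hat k})\alpha$, the interval is
\begin{equation}\label{eq:CI}
\CI_n=\left[\hat\psi+L_{\hat k}-z_{1-\hat\alpha/2}\frac{\hat\sigma+n^{-1/4}}{\sqrt N},\ \ \hat\psi+U_{\hat k}+z_{1-\hat\alpha/2}\frac{\hat\sigma+n^{-1/4}}{\sqrt N}\right].
\end{equation}
The term $n^{-1/4}$ guards against vanishing variances. If the procedure stops early, so that $\hat k$ is large, then $N\approx n$, $\hat\alpha\approx\alpha$, and the gap bounds are negligible. No margin exponent enters the construction.

\subsection{Coverage}

Define the biases $R^\star_\pi=P\Gamma^\star_\pi-\omega_\pi$ and $R^\dagger_\pi=P\Gamma^\dagger_\pi-\psi_\pi$, and let $\sigma_\pi^2$ be the variance of $\Gamma^\dagger_\pi$ under $P$.

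\begin{condition}[Accuracy of the scores]\label{cond:scores}
The scores are bounded by $B$. For $\bullet\in\{\star,\dagger\}$ and all $\pi,\pi'\in\Pi$,
\[
P(\Gamma^\bullet_\pi-\Gamma^\bullet_{\pi'})^2\le B^2d(\pi,\pi'),\qquad
|R^\bullet_\pi-R^\bullet_{\pi'}|\le\varepsilon_n\sqrt{d(\pi,\pi')/n},\qquad
|R^\dagger_\pi|\le\varepsilon_n\sigma_\pi/\sqrt n,
\]
where $\varepsilon_n$ depends on $P$ and the first $n_0$ observations and tends to zero in probability, uniformly over $\M$.
\end{condition}

Our main example is that of \emph{covariate-adjusted means}. Here $Y=(Y^\star,Y^\dagger)\in[0,1]^2$ and, with $\mu^\bullet(a,x)=\E[Y^\bullet\mid A=a,X=x]$, the metrics are $\omega_\pi=\E\mu^\star(\pi(X),X)$ and $\psi_\pi=\E\mu^\dagger(\pi(X),X)$. Suppose the propensity $p(a\mid x)$ is at least $\eta>0$. Given estimates $p_n\in[\eta,1]$ and $\mu_n^\bullet\in[0,1]$, we always use
\[
\Gamma^\bullet_\pi(O)=\mu_n^\bullet(\pi(X),X)+\frac{\I\{A=\pi(X)\}}{p_n(A\mid X)}\{Y^\bullet-\mu_n^\bullet(A,X)\},\qquad B=1+1/\eta .
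\]
Then $\Gamma^\bullet_\pi-\Gamma^\bullet_{\pi'}=(\pi-\pi')\phi^\bullet$ for a function $\phi^\bullet$ bounded by $B$. Also $R^\bullet_\pi=\E b^\bullet(\pi(X),X)$, where $b^\bullet=(p/p_n-1)(\mu^\bullet-\mu_n^\bullet)$.

In a randomized trial we take $p_n=p$, and Condition~\ref{cond:scores} holds automatically with $\varepsilon_n=0$. In an observational study it follows from the Cauchy--Schwarz inequality if, uniformly over $\M$, the conditional variance of $Y^\dagger$ is bounded away from zero and $\|b^\bullet(a,\cdot)\|_{L^2(P)}=o_p(n^{-1/2})$. For example, one can take $n_0=\lfloor n/\log n\rfloor$ if the product of the $L^4$ errors of $p_n$ and $\mu_n^\bullet$ is $O_p(n_0^{-1/2-c})$ for some $c>0$.

\begin{theorem}[Honesty of $\CI_n$]\label{thm:coverage}
Under Condition~\ref{cond:scores}, $\CI_n$ is honest over $\M$ for any policy class $\Pi$.
\end{theorem}

Unlike the coverage theorems of \cite{li}, this result is uniform in $P$ and does not require $\Pi$ to be Donsker or closed.

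\section{Efficiency under a sharp margin assumption}\label{sec:width}

Matching the oracle requires a consistent estimate of its influence function.

\begin{condition}[Consistency of the subsidiary score]\label{cond:consistent}
The optimal policy $\pi^*$ is unique up to null sets, and $\|\Gamma^\dagger_{\pi^*}-\psi_{\pi^*}-D\|_{L^2(P)}\to0$ in probability.
\end{condition}

No rate is required. In a trial with Euclidean features and $n_0\to\infty$, nearest-neighbor regression gives this convergence for every $P$ \cite{stone}.

\subsection{Covariate-adjusted means}

Let $q=\mu^\star(1,\cdot)-\mu^\star(0,\cdot)$ and $s=\mu^\dagger(1,\cdot)-\mu^\dagger(0,\cdot)$ be the primary and subsidiary conditional average treatment effects.

\begin{condition}[Policy class]\label{cond:class}
The class $\Pi$ has finite VC dimension and contains a policy $\pi^*$ that is optimal among all measurable policies.
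\end{condition}

The width result of \cite{li} makes both assumptions. Indeed, a binary class with a bounded uniform entropy integral is VC, since shattering $j$ points forces covering numbers that are exponential in $j$.

The margin conditions of \cite{li} are restrictions on the law $\nu$ of $(|q(X)|,|s(X)|)$. We work with $\nu$ directly. Writing $(u,v)$ for a point of $[0,1]^2$, define
\[
G(h)=\nu\{u\le h\},\qquad F(\delta)=\sup\left\{\int vw\,d\nu:\ 0\le w\le1,\ \int uw\,d\nu\le\delta\right\},
\]
where $w$ ranges over measurable functions, and set
\begin{equation}\label{eq:rate}
\delta_n=\frac1n\int_0^\infty\log\{1+nh^2G(h)\}\,\frac{dh}{h^2},\qquad r_n=F(\delta_n).
\end{equation}
The number $\delta_n$ bounds the order of the regret of policies that $n$ observations fail to rule out. The function $F$ converts regret into change in the subsidiary metric.

\begin{condition}[Sharp margin condition]\label{cond:margin}
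$G(0)=0$ and $r_n=o(n^{-1/2})$.
\end{condition}

The first part says that $q(X)\neq0$ almost surely, which makes $\pi^*$ unique. The following is our main result.

\begin{theorem}[Width and efficiency of $\CI_n$]\label{thm:main}
Suppose that the metrics are covariate-adjusted means and Conditions~\ref{cond:scores} and~\ref{cond:class} hold.
\begin{enumerate}[label=(\alph*)]
\item For all large $n$,
\[
\E\big[|\CI_n|\,\I\{\varepsilon_n\le1\}\big]\le C\,(n^{-1/2}+r_n),
\]
where $C$ depends only on $\alpha$, $B$ and the VC dimension. In particular, $|\CI_n|=O_p(n^{-1/2}+r_n)$.
\item If Conditions~\ref{cond:consistent} and~\ref{cond:margin} also hold, then $\hat\psi=\psi_{\pi^*}+P_nD+o_p(n^{-1/2})$ and $\CI_n$ is oracle-equivalent at $P$.
\end{enumerate}
\end{theorem}

Under the boundedness condition $|s|\le C|q|$ of \cite{li}, we have $r_n\le C\delta_n$. By Lemma~\ref{lem:rate}, the width is then $O_p(n^{-1/2})$, and Condition~\ref{cond:margin} holds as soon as $G(0)=0$. For an example with an unbounded ratio, let $X$ be uniform on $[-1,1]$, $q(x)=x$ and $s(x)=|x|^\tau$ with $0\le\tau<1$. Then $\delta_n\asymp n^{-2/3}$ and $F(\delta)\asymp\delta^{(1+\tau)/2}$. Hence $r_n\asymp n^{-(1+\tau)/3}$, and Condition~\ref{cond:margin} holds exactly when $\tau>1/2$.

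The two margin conditions of \cite{li} can be written as
\begin{equation}\label{eq:poly}
P\{|q(X)|\le t\}\le Ct^\gamma\quad\text{and}\quad P\{|s(X)|\ge t|q(X)|\}\le Ct^{-\zeta}\qquad\text{for all }t>0,
\end{equation}
for some $C<\infty$. Since $|s|\le1$, the first implies the second with $\zeta=\gamma$, so we may assume that $\zeta\ge\gamma$.

\begin{corollary}[Polynomial margins]\label{cor:poly}
In the setting of Theorem~\ref{thm:main}, suppose that \eqref{eq:poly} holds with $0<\gamma\le\zeta$. Then
\[
|\CI_n|=O_p(n^{-1/2}+n^{-\rho}),\qquad \rho=\frac{\zeta}{1+\zeta}\cdot\frac{1+\gamma}{2+\gamma}.
\]
If $\gamma(\zeta-1)>2$, which is equivalent to $\rho>1/2$, and Condition~\ref{cond:consistent} holds, then $\CI_n$ is oracle-equivalent.
\end{corollary}

The efficiency theorem of \cite{li} allows an unrestricted class and the range $\zeta>2$, $\gamma>1/\zeta$. It also assumes an estimator of $q$ whose supremum-norm error $e$ satisfies $e^{1+\gamma/2}=o_p(n^{-1/2})$. In a trial, Corollary~\ref{cor:poly} needs no consistent estimator of $q$ at all. Their rate assumption can itself be weakened. It is used only to bound the subsidiary gap of the plug-in policy, and that gap is at most
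\[
P\big[|s|\,\I\{|q|\le e\}\big]\le Ce\int_0^\infty\min(e^\gamma,t^{-\zeta})\,dt=O\big(e^{1+\gamma(1-1/\zeta)}\big).
\]
Their exponent $1+\gamma/2$ can therefore be raised to $1+\gamma(1-1/\zeta)$.

\subsection{A general functional}

For other metrics, or when $\Pi$ contains no unrestricted optimal policy, we state the margin conditions relative to the class.

\begin{theorem}[General metrics]\label{thm:general}
Suppose that Condition~\ref{cond:scores} holds and that $\Pi$, $\{\Gamma_\pi^\star:\pi\in\Pi\}$ and $\{\Gamma_\pi^\dagger:\pi\in\Pi\}$ are VC-subgraph classes whose dimensions are bounded by a constant. Suppose that, for some $\pi^*\in\Pi^*$, $\theta_1\in(0,1)$, $\theta_2\in(0,1]$ and $C<\infty$,
\[
d(\pi,\pi^*)\le C\Delta(\pi)^{\theta_1}\quad\text{and}\quad|\psi_\pi-\psi_{\pi^*}|\le C\Delta(\pi)^{\theta_2}\qquad\text{for all }\pi\in\Pi.
\]
Then $|\CI_n|=O_p\{n^{-1/2}+(n^{-1}\log n)^{\theta_2/(2-\theta_1)}\}$. If $\theta_1+2\theta_2>2$ and Condition~\ref{cond:consistent} holds, then $\CI_n$ is oracle-equivalent.
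\end{theorem}

\section{Necessity of the margin assumption}\label{sec:lower}

Our lower bounds hold already for trials with binary outcomes and threshold policies. Let $\M_0$ be the model in which $X$ has a density on $[-1,1]^2$, $A$ is a fair coin independent of $X$, and $Y^\star,Y^\dagger\in\{0,1\}$. The metrics are covariate-adjusted means, and
\[
\Pi=\big\{x\mapsto\I\{x_1\ge a_1,\ x_2\ge a_2\}:a\in[-1,1]^2\big\}.
\]
An optimal policy exists by continuity in $a$. For a law $\nu$ on $[0,1]^2$, let $\mathcal P(\nu)$ consist of the $P\in\M_0$ that satisfy Condition~\ref{cond:class} and have $(|q(X)|,|s(X)|)\sim\nu$.

\begin{theorem}[Converse to Theorem~\ref{thm:main}]\label{thm:lower}
Let $\nu$ be any law on $[0,1]^2$.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$, depending only on $\alpha$, such that every $I_n$ that is honest over $\M_0$ satisfies
\[
\sup_{P\in\mathcal P(\nu)}\E|I_n|\ge c\,(n^{-1/2}+r_n)\qquad\text{for all large }n.
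\]
\item If $G(0)=0$ and $r_n\neq o(n^{-1/2})$, then there is a $P\in\mathcal P(\nu)$ at which no interval that is honest over $\M_0$ is oracle-equivalent.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{thm:coverage}, \ref{thm:main} and~\ref{thm:lower} show that the minimax expected width of honest intervals over $\mathcal P(\nu)$ has order $n^{-1/2}+r_n$ for every $\nu$. When $G(0)=0$, an honest interval can be oracle-equivalent throughout $\mathcal P(\nu)$ if and only if $r_n=o(n^{-1/2})$. The single interval $\CI_n$ attains both limits without knowledge of $\nu$.

The next result shows that, for polynomial margins, nothing is gained by giving up honesty.

\begin{theorem}[Lower bound for all estimators]\label{thm:estimator}
Let $0<\gamma\le\zeta$ and $M>0$, and let $T_n$ be any sequence of estimators. There is a trial distribution $P$, with $X\in[-1,1]$, a fair coin $A$ and binary outcomes, such that \eqref{eq:poly} holds, a threshold rule $\pi^*=\I\{x\ge a\}$ is optimal among all policies, and
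\[
\limsup_{n\to\infty}\Pr\{|T_n-\psi_{\pi^*}|\ge Mn^{-\rho}\}\ge1/3 .
\]
Consequently, if $\gamma(\zeta-1)\le2$, no interval is oracle-equivalent at every such distribution.
\end{theorem}

For instance, $\gamma=1/2$ and $\zeta=3$ satisfy both margin conditions of \cite{li} but give $\rho=9/20$. Those two conditions alone therefore do not permit root-$n$ estimation.

Some restriction on $\Pi$ is also needed in Theorem~\ref{thm:main}. Let $\Pi$ be unrestricted, and consider a trial with uniform $X$, conditionally independent binary outcomes, $\mu^\star(0,\cdot)+\mu^\star(1,\cdot)=1$, $q\equiv-1/2$ and $s\equiv1/2$. Split the feature space into $n^3$ equal cells. Independently on each, reset $q$ to $1$ with probability $1/4$ and to $-1$ otherwise. Unless two observations share a cell, the data have the same law as before, while the target has risen by $1/8+o_p(1)$. Under the original distribution, every honest interval thus has width at least $1/9$ with probability at least $1-2\alpha-o(1)$.

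\section{Discussion}

For VC classes, validity without margin conditions costs nothing to first order when Condition~\ref{cond:margin} holds. The optimality statements concern the worst case over distributions with a given $\nu$, for the threshold classes of Section~\ref{sec:lower}. A smaller class, or further structure such as smoothness of $q$, may allow shorter intervals. For general metrics, Theorem~\ref{thm:general} gives sufficient conditions only.

We have assumed bounded scores. In observational studies, our requirement on the nuisance estimators is somewhat stronger than the usual bound on a product of $L^2$ errors. The constants in $c_k$ were chosen to keep the proofs short, and we have not studied performance in small samples. It would be useful to find sharper radii, and efficient ways to compute $L_k$ and $U_k$ for large classes.

\appendix

\section{Proofs for Section~\ref{sec:method}}

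In this appendix and the next, we condition on the first $n_0$ observations and work on the event $\{\varepsilon_n\le1\}$, whose probability tends to one uniformly. We take $n$ large enough that $n_0\le n/4$ and $m_K\ge2$, so that $N\ge n/4$. The positions of the samples are fixed in advance, so the quantities of round $k$ are defined whether or not that round is reached.

\begin{lemma}\label{lem:gap}
Let $\mathcal E_k$ be the event $[\psi^\ell,\psi^u]\not\subseteq[\psi_{\hat\pi_k}+L_k,\psi_{\hat\pi_k}+U_k]$. Then $\Pr(\mathcal E_k)\le\beta_k$ and $\Pr(\mathcal E_{\hat k})\le\alpha\,\E2^{-\hat k}$.
\end{lemma}

\begin{proof}
Condition on $\hat\pi_k$ and fix $\pi\in\Pi^*$. Write $m=m_k$, $t=t_k\ge1$, $d=d(\pi,\hat\pi_k)$, $\hat d=\widehat P_k|\pi-\hat\pi_k|$ and $f^\bullet=\Gamma^\bullet_{\hat\pi_k}-\Gamma^\bullet_\pi$. By Condition~\ref{cond:scores} and the optimality of $\pi$,
\begin{equation}\label{eq:means}
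Pf^\star\le\sqrt{d/m},\qquad \psi_\pi-\psi_{\hat\pi_k}\le-Pf^\dagger+\sqrt{d/m}.
\end{equation}
Bernstein's inequality and the lower Chernoff bound show that, with probability at least $1-3e^{-t}$,
\[
(\widehat P_k-P)f^\bullet\le B\sqrt{2td/m}+\frac{4Bt}{3m}\quad(\bullet=\star,\dagger),\qquad \hat d\ge d-\sqrt{2td/m}.
\]
The last inequality gives $d^{1/2}\le\hat d^{1/2}+\sqrt{2t/m}$. Hence
\[
(\widehat P_k-P)f^\bullet+\sqrt{d/m}\le(1+\sqrt2)B\sqrt{t\hat d/m}+\big(2+\sqrt2+\tfrac43\big)Bt/m\le c_k(\pi).
\]
With \eqref{eq:means}, this gives $\pi\in\widehat\Pi_k$ and $\psi_\pi-\psi_{\hat\pi_k}\le-\widehat P_kf^\dagger+c_k(\pi)\le U_k$. Thus $\Pr\{\psi_\pi>\psi_{\hat\pi_k}+U_k\}\le\beta_k/2$ for each $\pi\in\Pi^*$. Along a sequence with $\psi_\pi\uparrow\psi^u$, these events increase to $\{\psi^u>\psi_{\hat\pi_k}+U_k\}$, which therefore obeys the same bound. The lower endpoint is handled with $-f^\dagger$ in place of $f^\dagger$. This proves the first claim.

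The event $\{\hat k\le k\}$ that round $k$ is reached depends only on earlier rounds, so it is independent of $\mathcal E_k$. Therefore
\[
\Pr(\mathcal E_{\hat k})\le\sum_k\beta_k\Pr(\hat k\le k)=\E\sum_{k\ge\hat k}\beta_k\le\alpha\,\E2^{-\hat k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Condition on the observations used through round $\hat k$. This fixes $\hat\pi$, $\hat\alpha$ and $N$, and the remaining observations are independent draws from $P$. We have $\E|\hat\sigma^2-\sigma_{\hat\pi}^2|\le2B\sigma_{\hat\pi}/\sqrt N+\sigma_{\hat\pi}^2/N$, and so
\begin{equation}\label{eq:sd}
\E|\hat\sigma-\sigma_{\hat\pi}|\le3B/\sqrt N .
\end{equation}
Thus $\hat\sigma+n^{-1/4}\ge\max(\sigma_{\hat\pi},n^{-1/4})$ except with probability $O(n^{-1/4})$. Consider the event
\[
|\hat\psi-\psi_{\hat\pi}|>z_{1-\hat\alpha/2}\,(\hat\sigma+n^{-1/4})/\sqrt N .
\]
If $\sigma_{\hat\pi}\ge n^{-1/3}$, the Berry--Esseen theorem and the bound on $R^\dagger_{\hat\pi}$ show that its probability is at most $\hat\alpha+O(\varepsilon_n+n^{-1/6})$. If $\sigma_{\hat\pi}<n^{-1/3}$, then $\E(\hat\psi-\psi_{\hat\pi})^2\le2n^{-2/3}/N$, and its probability is $O(n^{-1/6})$ by Markov's inequality. The implied constants depend only on $\alpha$ and $B$.

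If neither this event nor $\mathcal E_{\hat k}$ occurs, then $\CI_n\supseteq[\psi^\ell,\psi^u]$. By Lemma~\ref{lem:gap}, the probability of noncoverage is at most $\E\hat\alpha+\alpha\E2^{-\hat k}+o(1)=\alpha+o(1)$, uniformly over $\M$.
\end{proof}

\section{Proofs for Section~\ref{sec:width}}

Constants $C$ may change from line to line, and $C_k$ may also depend on $k$. We write $P_m$ for the empirical distribution of a generic sample of size $m\ge2$.

\begin{lemma}\label{lem:rate}
The sequence $n\delta_n$ is nondecreasing, and $\delta_n\le4n^{-1/2}$. If $G(0)=0$, then $\delta_n=o(n^{-1/2})$. Moreover, $F(t)\le(1+t/\delta_n)r_n$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:rate}. A change of variables gives
\[
\sqrt n\,\delta_n=\int_0^\infty\log\{1+y^2G(y/\sqrt n)\}\,y^{-2}dy\le\int_0^\infty\log(1+y^2)\,y^{-2}dy<4 .
\]
If $G(0)=0$, the first integral tends to zero by dominated convergence. Finally, if $w$ is feasible for $F(t)$, then $w/(1+t/\delta_n)$ is feasible for $F(\delta_n)$.
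\end{proof}

Say that a class $\mathcal H$ with envelope $H$ is of \emph{VC type} if, for some $A_0\ge e$ and $v_0\ge1$, its $L^2(Q)$ covering number at radius $\epsilon\|H\|_{L^2(Q)}$ is at most $(A_0/\epsilon)^{v_0}$ for all $\epsilon\in(0,1]$ and all finitely supported $Q$. VC-subgraph classes have this property \cite[Theorem~2.6.7]{vw}, and it passes to subclasses. Suppose that $H\le1$ and $\sup_{\mathcal H}Pf^2\le\varsigma^2$, and let $S=\sup_{\mathcal H}|(P_m-P)f|$. We use three known inequalities, in which $C$ depends only on $A_0$ and $v_0$:
\begin{align}
\E S&\le C\sqrt{PH^2/m},\label{eq:M1}\\
\E S&\le C\big(\varsigma\sqrt{\Lambda/m}+\Lambda/m\big),\quad \Lambda=1+\log(PH^2/\varsigma^2),\quad\text{if }\varsigma^2\le PH^2,\label{eq:M2}\\
S&\le C\big(\E S+\varsigma\sqrt{x/m}+x/m\big)\quad\text{with probability at least }1-e^{-x}.\label{eq:M3}
\end{align}
They follow from \cite[Theorem~2.14.1]{vw}, \cite[Corollary~5.1]{cck} and \cite{bousquet}, respectively.

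\begin{lemma}\label{lem:offset}
Let $\mathcal H$ be of VC type with envelope $b\I_E$, where $b\ge1$. For $0<h\le1$,
\[
\E\sup_{f\in\mathcal H}\big\{|(P_m-P)f|-hPf^2\big\}\le C\,\frac{1+\log\{1+mh^2P(E)\}}{mh},
\]
where $C$ depends only on $b$, $A_0$ and $v_0$.
\end{lemma}

\begin{proof}
By rescaling, it suffices to treat $b=1$. Let $\Lambda=1+\log\{1+mh^2P(E)\}$. For $i\ge0$, put $\varsigma_i^2=2^i/(mh^2)$ and let $S_i$ be the supremum of $|(P_m-P)f|$ over $f\in\mathcal H$ with $Pf^2\le\varsigma_i^2$. Using \eqref{eq:M2} if $\varsigma_i^2\le P(E)$ and \eqref{eq:M1} otherwise, we get $\E S_i\le C(\varsigma_i\sqrt{\Lambda/m}+\Lambda/m)$. By \eqref{eq:M3}, the arithmetic--geometric mean inequality and $h\le1$, there is a $C'$ such that
\[
S_i\le h\varsigma_i^2/4+C'(\Lambda+x)/(mh)
\]
with probability at least $1-e^{-x}$. Take $x=y+2^i/(4C')$ and sum the failure probabilities. With probability at least $1-Ce^{-y}$, we have $S_i\le h\varsigma_i^2/2+C'(\Lambda+y)/(mh)$ for every $i$.

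Given $f$, the smallest $i$ with $Pf^2\le\varsigma_i^2$ satisfies $h\varsigma_i^2/2\le hPf^2+1/(mh)$. On the same event, the supremum in the lemma is therefore at most $C(\Lambda+y)/(mh)$. Integrating over $y>0$ completes the proof.
\end{proof}

Fix $\pi^*\in\Pi^*$. We call $\epsilon_m\ge1/m$ a \emph{localization rate} if there is a $C$, independent of $m$ and $n$, such that
\begin{equation}\label{eq:loc}
\E\sup_{\pi\in\Pi}\big\{|(P_m-P)f_\pi|-\Delta(\pi)/4\big\}\le C\epsilon_m
\qquad\text{and}\qquad
\frac{d(\pi,\pi^*)}m\le C\epsilon_m\{\epsilon_m+\Delta(\pi)\}.
\end{equation}
The first bound must hold for each of the choices $f_\pi=\Gamma^\star_\pi-\Gamma^\star_{\pi^*}$, $f_\pi=\Gamma^\dagger_\pi-\Gamma^\dagger_{\pi^*}$ and $f_\pi=|\pi-\pi^*|$. The second must hold for all $\pi\in\Pi$.

\begin{lemma}\label{lem:delta}
In the setting of Theorem~\ref{thm:main}, $\delta_m$ is a localization rate, with $C$ depending only on $B$ and the VC dimension.
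\end{lemma}

\begin{proof}
The function $g(h)=\log\{1+mh^2G(h)\}$ is nondecreasing, so $m\delta_m\ge g(h)/h$ for all $h>0$. Taking $h=1$ shows that $m\delta_m\ge1$. Taking $h=h_0:=1/(m\delta_m)$ shows that $g(h_0)\le1$, and hence $G(h_0)\le2m\delta_m^2$. By Condition~\ref{cond:class}, $\Delta(\pi)=P[|q||\pi-\pi^*|]$. Therefore
\begin{equation}\label{eq:dist}
d(\pi,\pi^*)\le G(h)+\Delta(\pi)/h\qquad\text{for all }h>0.
\end{equation}
The choice $h=h_0$ gives the second bound in \eqref{eq:loc}.

Each of the three choices of $f_\pi$ has the form $(\pi-\pi^*)\phi$ with $|\phi|\le B$. Put $h_j=2^jh_0$, $E_0=\{|q|\le h_0\}$ and $E_j=\{h_{j-1}<|q|\le h_j\}$, for those $j\ge1$ with $h_{j-1}<1$. The class $\{f_\pi\I_{E_j}:\pi\in\Pi\}$ is of VC type with envelope $B\I_{E_j}$, uniformly in $j$, as one sees by covering $\Pi$ in $L^2(Q(\cdot\mid E_j))$. Moreover,
\[
\frac{\Delta(\pi)}4\ge\sum_{j\ge1}\frac{h_j}{8B^2}\,P(f_\pi\I_{E_j})^2 .
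\]
Apply \eqref{eq:M1} on $E_0$, and Lemma~\ref{lem:offset} with $h=h_j/(8B^2)$ on $E_j$. Since $P(E_j)\le G(h_j)$, the expectation in \eqref{eq:loc} is at most
\[
C\sqrt{\frac{G(h_0)}m}+C\sum_{j\ge1}\frac{1+g(h_j)}{mh_j}\le C\delta_m .
\]
The last step uses $\sum_{j\ge1}1/(mh_j)\le\delta_m$ and $g(h_j)/h_j\le2\int_{h_j}^{2h_j}g(h)h^{-2}dh$.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that Condition~\ref{cond:scores} holds and $\epsilon_m$ is a localization rate. For each $k$ there is a random variable $Z_k\ge0$ with $\E Z_k\le C\epsilon_{m_k}$ such that
\[
\Delta(\hat\pi_k)\le CZ_k,\qquad\sup_{\pi\in\widehat\Pi_k}\Delta(\pi)\le C_kZ_k,\qquad W_k\le2\sup_{\pi\in\widehat\Pi_k}|\psi_\pi-\psi_{\pi^*}|+C_kZ_k .
\]
\end{lemma}

\begin{proof}
Write $m=m_k$. Let $Z=Z_k$ be $\epsilon_m$ plus the six suprema in \eqref{eq:loc} given by the three choices of $f_\pi$ and the two samples of round $k$. Each supremum is nonnegative because $f_{\pi^*}=0$. The second bound in \eqref{eq:loc} gives $\sqrt{d(\pi,\pi^*)/m}\le\Delta(\pi)/4+CZ$, which controls the biases in Condition~\ref{cond:scores}. Thus, for $P_m\in\{\widetilde P_k,\widehat P_k\}$ and every $\pi$,
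\begin{equation}\label{eq:contrast}
\max\Big\{\big|P_m(\Gamma^\star_{\pi^*}-\Gamma^\star_\pi)-\Delta(\pi)\big|,\ \big|P_m(\Gamma^\dagger_\pi-\Gamma^\dagger_{\pi^*})-(\psi_\pi-\psi_{\pi^*})\big|\Big\}\le\frac{\Delta(\pi)}2+CZ .
\end{equation}
Since $\widetilde P_k(\Gamma^\star_{\pi^*}-\Gamma^\star_{\hat\pi_k})\le1/m\le Z$, it follows that $\Delta(\hat\pi_k)\le CZ$.

Next, $\widehat P_k|\pi-\pi^*|\le d(\pi,\pi^*)+\Delta(\pi)/4+Z$, so $m^{-1}\widehat P_k|\pi-\pi^*|\le CZ\{Z+\Delta(\pi)\}$. Applying this to both $\pi$ and $\hat\pi_k$ gives $c_k(\pi)\le\Delta(\pi)/4+C_kZ$. For $\pi\in\widehat\Pi_k$, \eqref{eq:contrast} now yields
\[
\Delta(\pi)/2-CZ\le\widehat P_k(\Gamma^\star_{\hat\pi_k}-\Gamma^\star_\pi)\le\Delta(\pi)/4+C_kZ .
\]
Hence $\Delta(\pi)$ and $c_k(\pi)$ are at most $C_kZ$ on $\widehat\Pi_k$. The bound on $W_k$ follows from the second term in \eqref{eq:contrast}.
\end{proof}

\begin{lemma}\label{lem:oracle}
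Suppose that Conditions~\ref{cond:scores} and~\ref{cond:consistent} hold, $W_k=o_p(n^{-1/2})$ for each fixed $k$, and $\max_kd(\hat\pi_k,\pi^*)=o_p(1)$. Then $\hat\psi=\psi_{\pi^*}+P_nD+o_p(n^{-1/2})$ and $\CI_n$ is oracle-equivalent.
\end{lemma}

\begin{proof}
If \eqref{eq:stop} holds for $k$, then $\hat k\ge k$. Hence $\hat k\to\infty$ in probability. It follows that $N/n\to1$ and $\hat\alpha\to\alpha$ in probability, and that $W_{\hat k}=o_p(n^{-1/2})$. By Lemma~\ref{lem:gap}, $\Pr(\mathcal E_{\hat k})\to0$. Since $L_{\hat k}\le0\le U_{\hat k}$, each of $L_{\hat k}$, $U_{\hat k}$ and $\psi_{\hat\pi}-\psi_{\pi^*}$ is $o_p(n^{-1/2})$.

By Conditions~\ref{cond:scores} and~\ref{cond:consistent}, $\|\Gamma^\dagger_{\hat\pi}-\psi_{\pi^*}-D\|_{L^2(P)}=o_p(1)$ and $R^\dagger_{\hat\pi}=o_p(n^{-1/2})$. Chebyshev's inequality, applied conditionally on the observations used through round $\hat k$, gives
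\[
\hat\psi=\psi_{\pi^*}+\frac1N\sum_{i>n-N}D(O_i)+o_p(n^{-1/2}).
\]
Since $n-N=o_p(n)$, Kolmogorov's maximal inequality gives $\sum_{i\le n-N}D(O_i)=o_p(n^{1/2})$. This proves the expansion. Finally, $\hat\sigma\to\sigma$ in probability by \eqref{eq:sd}. Substituting these facts into \eqref{eq:CI} gives oracle equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the definition of $F$, take $w$ to be the conditional mean of $|\pi-\pi^*|$ given $(|q|,|s|)$. This shows that
\[
|\psi_\pi-\psi_{\pi^*}|\le P[|s||\pi-\pi^*|]\le F(\Delta(\pi)).
\]
By Lemma~\ref{lem:rate}, $\delta_{m_k}\le2^{k+3}\delta_n$. Lemmas~\ref{lem:rate}, \ref{lem:delta} and~\ref{lem:round} then give
\begin{equation}\label{eq:Wk}
\E W_k\le2\E F(C_kZ_k)+C_k\E Z_k\le C_k(r_n+\delta_n).
\end{equation}
The stopping rule ensures that $W_{\hat k}\le n^{-1/2}+W_1$. The rest of the width of $\CI_n$ is at most $2z_{1-\alpha/4}(B+1)/\sqrt N$. Since $\delta_n\le4n^{-1/2}$, part (a) follows.

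Under Condition~\ref{cond:margin}, the right side of \eqref{eq:Wk} is $o(n^{-1/2})$ for each fixed $k$. Also,
\begin{equation}\label{eq:maxregret}
\E\max_k\Delta(\hat\pi_k)\le C\sum_km_k^{-1/2}=O(n^{-1/4}).
\end{equation}
With \eqref{eq:dist} and $G(0)=0$, this gives $\max_kd(\hat\pi_k,\pi^*)=o_p(1)$. Lemma~\ref{lem:oracle} proves part (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Substituting $G(h)\le Ch^\gamma$ and $h=n^{-1/(2+\gamma)}y$ in \eqref{eq:rate} gives $\delta_n=O(n^{-(1+\gamma)/(2+\gamma)})$. For every $t>0$, we have $F(\delta)\le t\delta+\nu\{v\ge tu\}\le t\delta+Ct^{-\zeta}$. The choice $t=\delta^{-1/(1+\zeta)}$ gives $F(\delta)\le C\delta^{\zeta/(1+\zeta)}$. Hence $r_n=O(n^{-\rho})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We check that $\epsilon_m=(m^{-1}\log(em))^{1/(2-\theta_1)}$ is a localization rate. We use the inequality $\epsilon^{1-\theta_1}\Delta^{\theta_1}\le\epsilon+\Delta$. Together with $1/m\le\epsilon_m^{2-\theta_1}$, it gives the second bound in \eqref{eq:loc}. Since $Pf_\pi^2\le B^2d(\pi,\pi^*)$, it also gives $hPf_\pi^2\le\{\epsilon_m+\Delta(\pi)\}/4$ for $h=c\epsilon_m^{1-\theta_1}$ and a small constant $c$. Lemma~\ref{lem:offset}, with the constant envelope $2B$, then gives the first bound.

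By Lemma~\ref{lem:round}, $W_k=O_p(\epsilon_n^{\theta_2})$ for each fixed $k$. The width bound follows as in Theorem~\ref{thm:main}(a). If $\theta_1+2\theta_2>2$, then $\epsilon_n^{\theta_2}=o(n^{-1/2})$. Since $\epsilon_m=O(m^{-1/2})$, \eqref{eq:maxregret} still holds, so $\max_kd(\hat\pi_k,\pi^*)=o_p(1)$. Lemma~\ref{lem:oracle} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

Unless stated otherwise, we specify a distribution by the law of $X$ and functions $q,s$ with values in $[-1,1]$. The action is a fair coin. Given $(A,X)$, the signs $V^\bullet=(2A-1)(2Y^\bullet-1)$, for $\bullet=\star,\dagger$, are independent with means $q(X)$ and $s(X)$. The two conditional treatment effects are then $q$ and $s$. We write $\psi_{\mathbf0}$ for the subsidiary metric of the policy that almost surely takes action $0$.

We will use the following testing argument. Suppose that $\psi_{\mathbf0}(P)\in[\psi^\ell(P),\psi^u(P)]$. Let $\overline Q$ be a mixture of laws $Q^n$, with $Q\in\M_0$ and $\psi^u(Q)\ge\psi_{\mathbf0}(P)+t$. If $\chi^2(\overline Q,P^n)\le(1-2\alpha)^2$, the total variation distance between these laws is at most $1/2-\alpha$. An honest $I_n$ contains $\psi_{\mathbf0}(P)$ under $P^n$, and reaches $\psi_{\mathbf0}(P)+t$ under $\overline Q$, each with probability at least $1-\alpha-o(1)$. Therefore
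\begin{equation}\label{eq:test}
P^n\{|I_n|\ge t\}\ge1/2-\alpha-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We arrange the population along a tree whose root carries a subsidiary effect of order $r_n$. An undetectable change in $q$ along one path will make it optimal to treat the root. Steps 1--3 assume that $G(1/2)>0$ and that $n$ is large. Let $\kappa\in(0,1/20]$ be a constant to be chosen.

\emph{Step 1: the tree and its weights.} Let $h_1<\dots<h_J=1/2$ be the powers of two in $(0,1/2]$ for which $b_j:=nh_j^2G(h_j)\ge1$. Put $l_0=0$ and $l_j=\lfloor\log_4b_j\rfloor+1$. Since $b_{j+1}\ge4b_j$, the integers $l_j$ are strictly increasing. Split the integral in \eqref{eq:rate} at $h_1/2,h_1,\dots,h_J$. The first piece is at most $nG(h_1/2)h_1/2\le2/h_1$. The last is at most $2\log n+O(1)$, which is at most $2\log(1+b_J)/h_J$ for large $n$. The piece over $[h_j/2,h_j]$ is at most $\log(1+b_j)/h_j$. As $\log(1+b_j)\le2l_j$, we obtain $n\delta_n\le8\sum_jl_j/h_j$.

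Set $p_j=\kappa(l_j-l_{j-1})/(nh_j^2)$. Summation by parts gives
\begin{equation}\label{eq:gain}
\sum_{j=1}^Jh_jp_j\ge\frac\kappa{2n}\sum_{j=1}^J\frac{l_j}{h_j}\ge\frac{\kappa\delta_n}{16}.
\end{equation}
Take the rooted tree of depth $J$ in which each node at depth $j-1$ has $2^{l_j-l_{j-1}}$ children. It has $2^{l_j}$ nodes at depth $j$. Define weight functions on $[0,1]^2$ by
\[
w_0=\frac{\kappa w}{64},\qquad w_j=\frac{2^{l_j}p_j}{G(h_j)}\,\I\{u\le h_j\}\quad(1\le j\le J),
\]
where $w$ is feasible for $F(\delta_n)$ and $\int vw\,d\nu\ge r_n/2$. For $j\ge1$ we have $w_j\le\kappa l_j2^{l_j}/b_j\le4\kappa l_j2^{-l_j}$. Hence $\overline w_n:=\sum_{j\ge0}w_j\le\kappa/64+8\kappa\le1/2$. Steps 2 and 3 use only the following bounds, in which the lower bounds have a factor of two to spare:
\begin{equation}\label{eq:weights}
\int uw_0\,d\nu\le\frac{\kappa\delta_n}{64},\qquad\int vw_0\,d\nu\ge\frac{\kappa r_n}{256},\qquad\frac{p_j}2\le2^{-l_j}\int w_j\,d\nu\le p_j\quad(j\ge1).
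\end{equation}

\emph{Step 2: the distribution $P$.} Number the nodes in depth-first preorder twice, visiting children once from left to right and once from right to left. One node is an ancestor of another exactly when it comes earlier in both orders. Give the node with ranks $(i,i')$ the open unit square with lower left corner $(-i,-i')$. The upper right quadrant based at the lower left corner of a leaf's square contains the squares on that leaf's path to the root and misses all others. Any upper right quadrant that meets a nonroot square contains the whole root square. Translate and shrink this arrangement so that it lies in $(0,1)^2$.

Give each square at depth $j\ge0$ the mass $2^{-l_j}\int w_j\,d\nu$, spread uniformly. On it, choose measurable functions $(u(x),v(x))$ that push this mass forward to the measure $2^{-l_j}w_j\,d\nu$. Use the square $(-1,0)^2$ in the same way for the leftover measure $(1-\overline w_n)\,d\nu$. Set $q=-u$ and $s=v$. Never treating is optimal among all policies and corresponds to $a=(1,1)$. The resulting $P$ thus belongs to $\mathcal P(\nu)$.

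\emph{Step 3: the alternatives.} For a leaf $\lambda$, obtain $Q_\lambda\in\M_0$ from $P$ by resetting $q$ to $h_j$ on the depth-$j$ square of the path to $\lambda$, for each $j\ge1$. The law of $(X,A,Y^\dagger)$ is unchanged. By \eqref{eq:gain} and \eqref{eq:weights}, treating exactly this path improves on never treating by at least $\kappa\delta_n/32-\kappa\delta_n/64>0$. Every $Q_\lambda$-optimal policy in $\Pi$ must therefore treat part of a nonroot square of the tree, and hence all of the root square. Since $s\ge0$,
\begin{equation}\label{eq:shift}
\psi^\ell(Q_\lambda)\ge\psi_{\mathbf0}(P)+\kappa r_n/256 .
\end{equation}
If the last common node of the paths to $\lambda$ and $\lambda'$ has depth $j$, then
\[
\int\frac{dQ_\lambda}{dP}\frac{dQ_{\lambda'}}{dP}\,dP\le1+\sum_{i=1}^jp_i\sup_{0\le u\le h_i}\frac{(h_i+u)^2}{1-u^2}\le1+\frac{6\kappa l_j}n .
\]
Two independent uniform leaves share their depth-$j$ node with probability $2^{-l_j}$. The uniform mixture $\overline Q$ of the laws $Q_\lambda^n$ therefore satisfies
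\begin{equation}\label{eq:chi}
\chi^2(\overline Q,P^n)\le\sum_{l\ge1}2^{-l}(e^{6\kappa l}-1)\le(1-2\alpha)^2,
\end{equation}
once $\kappa$ is small enough in terms of $\alpha$.

\emph{Step 4: proof of (a).} If $G(1/2)>0$, then \eqref{eq:test}, \eqref{eq:shift} and \eqref{eq:chi} give the lower bound $cr_n$. If $G(1/2)=0$, then $r_n\le2\delta_n\le8n^{-1/2}$. It remains to prove the lower bound $cn^{-1/2}$ for every $\nu$.

Take $P\in\mathcal P(\nu)$ with $q\le0$ and $s(X)$ symmetric about zero. Generate it from potential outcomes that are independent given $X$, and let $Y_0^\dagger$ be the subsidiary potential outcome under action $0$. Its mean is $1/2$. Obtain $Q\in\M_0$ by tilting the joint law by the factor $1+t(2Y_0^\dagger-1)$. This leaves $q$ unchanged and raises $\psi_{\mathbf0}$ by $t/2$, while $\chi^2(Q^n,P^n)\le(1+t^2)^n-1$. Taking $t$ to be a small multiple of $n^{-1/2}$ and applying \eqref{eq:test} proves (a).

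\emph{Step 5: one distribution for infinitely many $n$.} Assume the hypotheses of (b). Then $G(1/2)>0$, since otherwise $r_n\le2\delta_n=o(n^{-1/2})$. We claim that $\int\overline w_n\,d\nu\to0$. Fix $h>0$. The root contributes at most $G(h)+\delta_n/h$, and the depths with $h_j\le h$ contribute at most $G(h)$ in total. The number of other depths is bounded, and each contributes $2^{l_j}p_j=O(n^{-1/2}\log n)$. Letting $n\to\infty$ and then $h\to0$ proves the claim.

Choose $n_1<n_2<\cdots$ along which $\sqrt n\,r_n$ is bounded away from zero, and put $H_i=\{\overline w_{n_i}>2^{-i-1}\}$. By Markov's inequality, $\nu(H_i)\le2^{i+1}\int\overline w_{n_i}\,d\nu$. We can therefore take the sequence so sparse that $\nu(\bigcup_{i'>i}H_{i'})$ is less than half of each of the positive numbers $\int vw_0\,d\nu,\int w_1\,d\nu,\dots,\int w_J\,d\nu$ belonging to $n_i$. Set the weights belonging to $n_i$ to zero on $\bigcup_{i'>i}H_{i'}$. They still satisfy \eqref{eq:weights}. At any point, the total weight belonging to $n_i$ now exceeds $2^{-i-1}$ for at most one $i$. All the weights together thus sum to at most $1/2+\sum_{i\ge1}2^{-i-1}=1$.

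Place the trees in disjoint squares along the line $x_1+x_2=1$ inside $(0,1)^2$, so that an upper right quadrant based in one of them misses the others. Assign masses and effects as in Step 2, with the leftover measure on $(-1,0)^2$. This defines a single $P\in\mathcal P(\nu)$. Step 3 applies to its $i$th tree at sample size $n_i$.

\emph{Step 6: proof of (b).} Suppose that $I_n$ is oracle-equivalent at this $P$, and work along $n=n_i$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality, events whose $P^n$-probability tends to zero also have $\overline Q$-probability tending to zero. Hence, under $\overline Q$, the endpoints of $I_n$ are still $\psi_{\mathbf0}(P)+P_nD\pm z_{1-\alpha/2}\sigma n^{-1/2}+o_p(n^{-1/2})$, with $D$ and $\sigma$ computed at $P$.

The function $D$ depends only on $(X,A,Y^\dagger)$, so $P_nD$ has the same law under every $Q_\lambda^n$ as under $P^n$. By \eqref{eq:shift}, there is $t_0>0$ with $\sqrt n\{\psi^\ell(Q_\lambda)-\psi_{\mathbf0}(P)\}\ge t_0$ for all $\lambda$. With $\mathcal Z$ standard normal, the coverage probability averaged over $\lambda$ therefore has limit superior at most
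\[
\sup_{t\ge t_0}\Pr\{|\sigma\mathcal Z-t|\le z_{1-\alpha/2}\sigma\}<1-\alpha .
\]
So $I_n$ is not honest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
Choose $c\in(0,1/2]$ with $64Mc^2\le1/16$. For a sequence $n_k\to\infty$, put $e_k=n_k^{-(1+\gamma)/(2+\gamma)}$ and
\[
p_k=4Me_k^{\gamma/(1+\gamma)},\qquad h_k=ce_k^{1/(1+\gamma)},\qquad p_k'=2Me_k^{\zeta/(1+\zeta)},\qquad h_k'=ce_k^{1/(1+\zeta)}.
\]
Then $\vartheta_k:=p_k'/p_k\le1/2$, $\vartheta_kh_k'=h_k/2$, $n_kp_kh_k^2=4Mc^2$ and $p_k'=2Mn_k^{-\rho}$. Take the sequence so sparse that $\sum_kp_k\le1$, both $p_k$ and $p_k'$ at least halve at each step, and $n_k\sum_{l>k}p_l\to0$.

We draw $P$ at random. Let $\xi_1,\xi_2,\dots$ be independent fair signs and let $J_0=[0,1]$. Let $S_k$ be the open middle third of $J_{k-1}$. Let $J_k$ be the closed left third of $J_{k-1}$ if $\xi_k=1$, and the closed right third otherwise. The feature $X$ has mass $p_k$ spread uniformly on $S_k$. Its remaining mass is uniform on $[-1,0)$, where we set $q=-1$ and $s=0$. Split $S_k$ into $n_k^3$ equal cells. View each cell as a circle and independently mark a uniformly placed arc of relative length $\vartheta_k$. Set $(q,s)=(\xi_kh_k',1)$ on the marked arcs and $(q,s)=(\xi_kh_k,0)$ on the rest of $S_k$.

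For every realization, the threshold at the point $\bigcap_kJ_k$ is optimal among all policies, and
\[
\psi_{\pi^*}=\frac12+\frac12\sum_k\xi_kp_k' .
\]
Since $p_k=4M(h_k/c)^\gamma$ and $p_k'=2M(h_k'/c)^\zeta$ decay geometrically, $\sum_{h_k\le t}p_k\le Ct^\gamma$ and $\sum_{h_k'\le t}p_k'\le Ct^\zeta$. As $\zeta\ge\gamma$, both parts of \eqref{eq:poly} follow.

Fix $k$, take $n=n_k$, and condition on all the random choices except $\xi_k$ and the arcs in $S_k$. With probability at least $1-1/n$, no cell of $S_k$ contains two observations. Given such features, the observations in $S_k$ are marked independently with probability $\vartheta_k$. Given $\xi_k=\pm1$, the law of the sample is thus within total variation distance $1/n$ of $P_\pm^n$, where under $P_\pm$ the pair $(V^\star,V^\dagger)$ has, for $X\in S_k$, the conditional probabilities
\[
\tfrac14\big\{(1-\vartheta_k)(1\pm h_kV^\star)+\vartheta_k(1\pm h_k'V^\star)(1+V^\dagger)\big\}.
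\]
These four probabilities are at least $1/16$, and each changes by at most $h_k$ with the sign. The laws $P_\pm$ agree on $[-1,0)$ and on $S_l$ for $l<k$. Hence
\[
n\int\big(\sqrt{dP_+}-\sqrt{dP_-}\big)^2\le16np_kh_k^2+2n\sum_{l>k}p_l\le\frac1{16}+o(1).
\]
The two conditional laws of the sample are therefore within total variation distance $1/4+o(1)$. Their targets differ by $p_k'=2Mn^{-\rho}$. Averaged over $P$, the probability that $|T_{n_k}-\psi_{\pi^*}|\ge Mn_k^{-\rho}$ is consequently at least $3/8-o(1)$. By the reverse Fatou lemma, its limit superior is at least $1/3$ for some realization of $P$.

Finally, suppose that $\rho\le1/2$ and that an interval is oracle-equivalent at all the distributions in the statement. Let $T_n$ be its midpoint and take $M=2$. In these trials $\sigma^2\le1$, so the limit superior in the statement is at most $\Pr\{|\mathcal Z|\ge2\}<1/3$ for every such $P$, where $\mathcal Z$ is standard normal. This is a contradiction.
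\end{proof}

\end{document}
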